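\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\XQ}{X_{\mathsf Q}}
\newcommand{\XC}{X_{\mathsf C}}
\newcommand{\XT}{X_{\mathsf T}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title{Existence of prime Fano 3-folds\\ of higher index in codimension 4}
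\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Graded Ring Database lists 61 candidates for Fano 3-folds of codimension 4 and Fano index at least 2. Coughlan \& Ducat realised 45 of them by prime Fano 3-folds, and Prokhorov excluded four. We complete the list: exactly 53 candidates are realised by a prime Fano 3-fold, and the other eight do not occur with Picard rank 1 in any codimension. In particular, of the two candidates of index 3 whose existence was open, \#41058 exists and \#41245 does not.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{Fano 3-fold} is a complex projective 3-fold $Y$ with $\QQ$-factorial terminal singularities and $-K_Y$ ample. Write $-K_Y\sim qA$, where $A$ is a Weil divisor and the \emph{index} $q$ is as large as possible. We call $Y$ \emph{prime} if $\Cl(Y)=\ZZ A$. The Hilbert series of $R(Y,A)=\bigoplus H^0(Y,nA)$ is determined by $q$, $h^0(A)$ and the basket $\sB$. The Graded Ring Database \cite{grdb} lists the possible triples, called \emph{candidates}, each with an expected embedding in weighted projective space. Codimension 4 is the first in which no structure theorem supplies the equations.

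\subsection{Motivation}

\paragraph{Index 1.}
Brown, Kerber \& Reid \cite{bkr} and Taylor \cite{taylor} constructed most of the 145 candidates of index 1 and codimension 4 by unprojection, and Coughlan \& Ducat \cite{cd} obtained prime examples from cluster varieties. After the work of Takagi, summarised in \cite{t3}, prime examples are available for all but one of them.

\paragraph{Higher index.}
There are 61 candidates with $q\ge2$. Part (2) of the main theorem of \cite{cd} realises 45 by prime Fano 3-folds. Prokhorov \cite{pro} excludes one candidate for each of $q=3,4,6,7$, so the problem is solved for $q\ge4$. For $q=3$ two candidates remain, \#41058 and \#41245, and \cite[\S5.4]{cd} asks whether they exist. For $q=2$, Campo \cite{campo}, following Brown \& Suzuki \cite{bs}, constructs quasismooth models for 34 of the 37 candidates, without deciding which are prime. One of the other three is the del Pezzo 3-fold of degree 6. She observes that the last two, \#40367 and \#40378, cannot have the expected embedding, and leaves open whether they exist in higher codimension.

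\subsection{Main results}

\begin{thm}\label{thm!main}
Exactly 53 of the 61 candidates of codimension 4 and index $q\ge2$ are realised by a prime Fano 3-fold. The other eight are not realised by any Fano 3-fold of Picard rank 1, in any codimension. In the indices that were open:
\begin{enumerate}
\item for $q=3$, candidate \#41058 is realised by a quasismooth prime Fano 3-fold in $\PP(2,3,4,5,6,7,7,8)$, and \#41245 is not realised;
\item for $q=2$, all candidates are realised except \#40367, \#40378 and \#41028.
\end{enumerate}
\end{thm}

The count by index is as follows.
\[\begin{array}{l|cccccc|c}
q&2&3&4&5&6&7&\text{total}\\\hline
\text{candidates}&37&11&5&2&3&3&61\\
\text{prime examples in \cite{cd}}&27&8&4&2&2&2&45\\
\text{realised by a prime Fano 3-fold}&34&9&4&2&2&2&53
\end{array}\]

Table~\ref{tab!data} lists the candidates which need individual arguments. We recovered the data of \#40367, \#40378, \#41058 and \#41245 from the numerical conditions of \cite{bs,bs3}, by ordering the solutions lexicographically by Hilbert series; this order reproduces the identifiers quoted in \cite{cd,campo}. The proofs use only the data displayed.

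\begin{table}[ht]
\caption{The candidates treated individually.}\label{tab!data}
\[\renewcommand{\arraystretch}{1.25}
\begin{array}{ccclcc}
\text{ID}&q&h^0(A)&\sB&A^3&\text{exists}\\\hline
\#39569&2&0&3\times\frac13(1,2,2),\ \frac15(2,3,2),\ \frac17(1,6,2)&1/35&\text{yes}\\
\#39607&2&0&5\times\frac13(1,2,2),\ \frac15(1,4,2)&1/15&\text{yes}\\
\#40367&2&2&\frac1{21}(1,20,2)&10/21&\text{no}\\
\#40378&2&2&\frac13(1,2,2),\ \frac1{19}(1,18,2)&46/57&\text{no}\\
\#41028&2&8&\emptyset&6&\text{no}\\
\#41058&3&0&5\times\frac12(1,1,1),\ \frac14(1,3,3),\ \frac17(1,6,3)&1/28&\text{yes}\\
\#41245&3&3&\frac12(1,1,1),\ \frac15(1,4,3)&11/10&\text{no}
\end{array}\]
\end{table}

The candidates \#40367 and \#40378 are excluded by an inequality which holds in any codimension.

\begin{thm}\label{thm!bound}
Let $Y$ be a Fano 3-fold with $-K_Y\sim2A$ and $h^0(A)\ge2$. Suppose that $|A|$ has a reduced and irreducible member, as it does if $Y$ is prime of index 2. Then, summing over the points $\frac1r(a,-a,2)$ of the basket,
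\[ h^0(A)+\sum_{\sB}\frac{r-1}2\le 11. \]
\end{thm}

We do not describe all the families with given invariants, and we do not treat index 1. Our arguments need no computer, although the results that we quote from \cite{campo,cd,pro} do.

\subsection{Outline of the paper}
In \S\ref{sec!key} we show that a quasismooth pullback from a factorial key variety is prime. In \S\S\ref{sec!Q}--\ref{sec!C} we construct \#41058, \#39569 and \#39607 from two key varieties, built from a quadratic and a cubic algebra. In \S\ref{sec!T} we prove that 31 of Campo's families are prime. The nonexistence results are in \S\ref{sec!no}, and \S\ref{sec!proof} assembles the classification.

\subsection{Conventions and terminology}
\begin{itemize}
\item $Y$ is \emph{quasismooth} if its affine cone $\widehat Y$ is smooth outside the vertex. The coordinate point of a variable $z$ is $P_z$.
\item At a point $\frac1r(a,b,c)$, local sections of $nA$ are the functions of weight $n$ modulo $r$.
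\item Equations \emph{solve for} some quantities at a point if their Jacobian matrix with respect to those quantities is invertible there. It will always be triangular, up to order.
\end{itemize}

\section{Factorial key varieties}\label{sec!key}

Let $X=\Spec\sA\subset\Aa^n$ be positively graded and Gorenstein of codimension 4. Its \emph{adjunction number} is the degree $k$ of the last term of its minimal free resolution. If $\Aa^8$ has positive weights $a_i$ and $\phi\colon\Aa^8\to\Aa^n$ is graded, then $\widehat Y=\phi^{-1}(X)=\Spec R$ is a \emph{regular pullback} when it has dimension 4. In that case $R$ is Gorenstein, with $\omega_R=R(k-\sum a_i)$. Suppose also that $Y=\Proj R$ is quasismooth and has finitely many points with nontrivial stabiliser. Then, with $A=\sO_Y(1)$,
\[ R=R(Y,A),\qquad -K_Y\sim\big(\textstyle\sum a_i-k\big)A,\qquad \Cl(Y)/\ZZ A=\Cl(R). \]

\subsection{Primality}
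In \cite{cd,t3}, primality is tested by checking that a certain divisor on each 3-fold is irreducible. The following statement moves the whole test to the key variety. It is a graded version of Grothendieck's Lefschetz argument \cite[IX, XI]{sga2}.

\begin{prop}\label{prop!prime}
If $\sA$ is factorial and $\widehat Y$ is a regular pullback which is smooth outside the vertex, then $R$ is factorial.
\end{prop}

\begin{proof}
Using the graph of $\phi$, write $R=B/I$, where $B=\sA[z_1,\dots,z_8]$ is factorial and $I$ is generated by a homogeneous regular sequence. Thus $\bigoplus I^m/I^{m+1}=R[T]$, for variables $T=(T_1,\dots,T_n)$ of positive degree. Let $U_m$ be $\Spec B/I^{m+1}$ minus the vertex, and $U=U_0$. The ring $R$ is normal, so it suffices to show that any graded line bundle $L$ on $U$ is trivial. As $R$ has depth 4, we have $H^2(U,\sO_U)=0$. Hence $L$ lifts successively to graded line bundles $L_m$ on $U_m$.

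The obstruction to lifting a section is a map
\[ \delta_m\colon H^0(L_{m-1})\to H^1(U,L)\otimes_R I^m/I^{m+1}, \]
and $\delta_{m+j}(g\sigma)=g\,\delta_m(\sigma)$ for $g\in I^j$. The images therefore form an $R[T]$-submodule of $H^1(U,L)[T]$. Since $H^1(U,L)$ has finite length, this submodule is generated by its parts with $m\le c$, for some $c$. So for $m>c$, a homogeneous section of $L_{m-1}$ lifts to $L_m$ after a correction lying in $I^{m-c}L_{m-1}$. Repeating this, every homogeneous section of $L_c$ agrees modulo $I$ with a homogeneous element of $\varprojlim H^0(L_m)$. Since $U_c$ is quasiaffine, finitely many of these elements generate $L$. Let $F$ be the graded $B$-module that they span.

The module $F$ is torsion free, because the $I$-adic completions $\widehat B_y$, for $y\in U$, are flat over $B$. Filtering $F$ by order of vanishing along $U$ gives an associated graded module contained in $H^0(U,L)[T]$. The Hilbert series of $H^0(U,L)[T]$ and $B$ have the same leading term at $1$, so $F$ has rank 1. As $B$ is factorial, $F$ is isomorphic to an ideal $J$ contained in no prime of height 1.

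For $y\in U$ the ring $\widehat B_y$ is regular, and $J\widehat B_y$ surjects onto the free module $\varprojlim (L_m)_y$ of rank 1. This surjection is an isomorphism, so $J_y$ is principal, and hence $J_y=B_y$. Thus $L\cong F\otimes\sO_U\cong\sO_U$.
\end{proof}

We prove that key varieties are factorial by Nagata's criterion: a noetherian domain $\sA$ is factorial if $\sA[1/g]$ is factorial for some prime element $g$.

\subsection{Two criteria}

\begin{lem}\label{lem!gor}
Let $X=\Spec\sA$ be positively graded, and let $\pi\colon X\to\Aa^m$ be the projection to some of the coordinates. Suppose that $\pi^{-1}(0)$ is Gorenstein of length 6, and that some fibre contains six points at which $X$ is smooth of dimension $m$. Then $\sA$ is free over $\CC[\Aa^m]$ and Gorenstein.
\end{lem}

\begin{proof}
By Nakayama's lemma, six elements generate $\sA$ over $\CC[\Aa^m]$. The finite map $\pi$ is open near each of the six points, so $\sA$ has rank at least 6. Hence it is free, and it is Gorenstein because $\pi^{-1}(0)$ is.
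\end{proof}

Here $k$ is the socle degree of $\pi^{-1}(0)$ plus the weights of the coordinates not used in $\pi$.

\begin{lem}\label{lem!bertini}
Let $X$ have pure codimension 4, and let $\phi_\lambda$ be a family of graded maps over a smooth variety $\Lambda$. Suppose that whenever $z\ne0$ and $\phi_\lambda(z)\in X$, the pulled back equations have Jacobian rank at least 4 at $(z,\lambda)\in\Aa^8\times\Lambda$. Then the general pullback is regular and quasismooth.
\end{lem}

\begin{proof}
The total space has codimension at most 4 everywhere, so it is smooth of codimension 4 where $z\neq0$. Apply generic smoothness over $\Lambda$.
\end{proof}

We call a coordinate on $X$ \emph{free} at $z$ if the general form substituted for it has a monomial which is nonzero at $z$. A free coordinate can be varied through $\lambda$ while all the others stay fixed.

\section{The quadratic format}\label{sec!Q}

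\subsection{The equations}
Let $\XQ\subset\Aa^{11}$, with coordinates $x_i,y_i$ ($i=1,2,3$) and $u,w,t,f,h$, be defined by
\begin{align*}
x_2^2-ty_2^2&=x_3y_1-x_1y_3,\tag{Q1}\\
x_3^2-ty_3^2&=-f(x_1^2-ty_1^2)-h(x_1y_2-x_2y_1),\tag{Q2}\\
wx_1+tuy_1&=x_2x_3+ty_2y_3-hy_1^2,\tag{Q3}\\
ux_1+wy_1&=-x_2y_3-x_3y_2,\tag{Q4}\\
wx_2+tuy_2&=-x_3y_3-fx_1y_1-hy_1y_2,\tag{Q5}\\
ux_2+wy_2&=y_3^2+fy_1^2,\tag{Q6}\\
wx_3+tuy_3&=-f(x_1x_2+ty_1y_2)-h(x_2y_2+y_1y_3),\tag{Q7}\\
ux_3+wy_3&=f(x_1y_2+x_2y_1)+hy_2^2,\tag{Q8}\\
w^2-tu^2&=f(x_1y_3-x_3y_1)+h(y_2y_3+uy_1).\tag{Q9}
\end{align*}
These have the shape of a type $\mathrm{II}_1$ unprojection, as studied by Reid, Papadakis \cite{pap2} and Taylor \cite{taylor}. To derive them, let $\theta^2=t$, $\zeta_i=x_i+\theta y_i$ and $\bar\zeta_i=x_i-\theta y_i$. Equations (Q1) and (Q2) say that $\zeta=(\zeta_1,\zeta_2,\zeta_3)$ is orthogonal to
\[ \eta_1=(y_3,\ \bar\zeta_2,\ -y_1)\quad\text{and}\quad \eta_2=(f\bar\zeta_1+hy_2,\ -hy_1,\ \bar\zeta_3), \]
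and (Q3)--(Q8) say that $\eta_1\times\eta_2=(w+\theta u)\zeta$.

Put $N_i=\zeta_i\bar\zeta_i$, $I_j=x_1y_j-x_jy_1$ and $\zeta_2\zeta_3=G+\theta H$. The norm of the first component of the vector equation is
\[ (w^2-tu^2)N_1=N_2N_3-2hy_1^2G+h^2y_1^4. \]
Substitute $N_2N_3=I_3(fN_1+hI_2)$, the identity $I_2I_3=N_1y_2y_3+y_1^2G-x_1y_1H$, and the values of $G,H$ from (Q3) and (Q4). The result is $N_1$ times (Q9). So every solution of (Q1) and (Q2) with $N_1\ne0$ extends to a point of $\XQ$, and $\XQ\cap(y_1\neq0)$ has dimension at least 7.

\begin{prop}\label{prop!Q}
$\XQ$ is Gorenstein of codimension 4 and factorial.
\end{prop}

\begin{proof}
Where $y_1\ne0$, equations (Q1), (Q4), (Q3), (Q6) express $x_3,w,h,f$ in terms of the other seven coordinates. By dimension, this open set is $\CC^*\times\Aa^6$.

Use the grading of \S\ref{sec!41058}, and project to $x_1,y_1,y_2,u,t,f,h$. The fibre over $0$ is defined by
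\[ x_2^2,\ x_3^2,\ y_3^2,\ w^2,\ x_2x_3,\ x_2y_3,\ wx_3,\ wy_3,\ wx_2+x_3y_3. \]
It is Gorenstein of length 6, with socle $wx_2$. Over $x_1=y_2=t=0$, $y_1=1$, the fibre is given by $x_2^3=h$ and $y_3^2=ux_2-f$, which in general is six points. So Lemma~\ref{lem!gor} applies.

In particular $y_1,x_1$ is a regular sequence. Where $y_1=0$ and $x_1\ne0$, equations (Q1), (Q4), (Q3), (Q2) express $y_3,u,w,f$ in terms of the other six coordinates. Hence the divisor $y_1=0$ is reduced and irreducible, and Nagata's criterion applies to $y_1$.
\end{proof}

\subsection{Candidate \#41058}\label{sec!41058}
Take $\Aa^8$ with coordinates $t,y_1,x_1,x_2,y_3,x_3,u,w$ of weights $2,3,4,5,6,7,7,8$. Substitute general forms
\[ y_2\in\langle x_1,t^2\rangle,\qquad f,h\in\langle y_3,\,y_1^2,\,tx_1,\,t^3\rangle \]
of degrees $4,6,6$. The adjunction number is $13+(5+6+7+8)=39$, and the weights add up to $42$.

\begin{prop}\label{prop!41058}
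This pullback is a quasismooth prime Fano 3-fold of index 3 realising \#41058.
\end{prop}

\begin{proof}
We check the hypothesis of Lemma~\ref{lem!bertini}.
\begin{enumerate}
\item If $y_1\ne0$, then $f,h$ are free, and (Q1), (Q4), (Q3), (Q6) solve for $x_3,w,h,f$.
\item If $y_1=0$, $x_1\ne0$ and $(t,y_3)\ne(0,0)$, then $f,h$ are free, and (Q1), (Q4), (Q3), (Q2) solve for $y_3,u,w,f$.
\item If $y_1=t=y_3=0$ and $x_1\ne0$, the same four equations show that the point is $P_{x_1}$. With $x_1=1$, their differentials are $dy_3-y_2^2dt$, $du+y_2dx_3$, $dw$ and $df+y_2dh$. These are independent when the coefficient of $tx_1$ in $f$ is general. The local coordinates are $x_2,y_1,x_3$, so this is a $\frac14(1,3,3)$ point.
\item If $y_1=x_1=0$ and $t\ne0$, then $y_2\neq0$ and $y_2,f,h$ are free. Equations (Q1), (Q4), (Q6), (Q8) solve for $y_2,x_3,w,h$.
\item If $y_1=x_1=t=0$, then (Q1), (Q2), (Q6), (Q9) show that the point is $P_u$. There (Q4), (Q6), (Q8), (Q9) solve for $x_1,x_2,x_3,t$. The local coordinates are $w,y_3,y_1$, so this is a $\frac17(1,6,3)$ point.
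\end{enumerate}
Thus $Y$ is quasismooth. Apart from $P_{x_1}$ and $P_u$, a nontrivial stabiliser is $\mu_3$ or $\mu_2$. On the line $\PP(3,6)$, equations (Q3) and (Q6) read $hy_1^2=y_3^2+fy_1^2=0$, and these have no solution for general $f,h$.

A $\mu_2$-point other than $P_{x_1}$ has $t\ne0$, so we set $t=1$. Then (Q1) gives $x_1\ne0$ and $y_3=y_2^2/x_1$, and (Q3) determines $w$. The remaining condition (Q2) becomes
\[ y_2^4=x_1^3(fx_1+hy_2), \]
a quintic in $x_1$ with nonzero constant term. Its roots are distinct, because the fixed locus of a finite group on a smooth variety is reduced. They give five $\frac12(1,1,1)$ points.

So $Y$ is terminal with the required basket, $h^0(A)=0$ and $-K_Y\sim3A$. It is prime by Propositions~\ref{prop!prime} and~\ref{prop!Q}.
\end{proof}

\section{The cubic format}\label{sec!C}

\subsection{The equations}
Consider the cubic algebra $E=\sO[\theta]/(\theta^3+\xi\theta+\tau)$, with norm $N$ and trace $\Tr$. For $a=a_0+a_1\theta+a_2\theta^2$, the adjoint $a^\sharp=N(a)/a$ is
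\[ a^\sharp=\big((a_0-\xi a_2)^2+\xi a_1^2+\tau a_1a_2\big)-(a_0a_1+\tau a_2^2)\theta+(a_1^2-a_0a_2+\xi a_2^2)\theta^2 . \]
Set $a\times c=(a+c)^\sharp-a^\sharp-c^\sharp$. Let $\XC\subset\Aa^{15}$ have coordinates $\xi,\tau,b$ and the coefficients of $u,x,y,f\in E$. Its nine equations are the coefficients of
\begin{align*}
uy&=x^\sharp+fy^\sharp,\tag{C1}\\
-ux&=(fx)\times y+by^\sharp,\tag{C2}\\
u^\sharp&=f^\sharp y^2-bxy-fx^2.\tag{C3}
\end{align*}
This is a small relative of the type $\mathrm{II}_2$ key varieties of Taylor \cite{taylor} and Takagi \cite{t2}. Takagi has also described such varieties by cubic Jordan algebras, and our notation comes from the twisted Bhargava cubes of Gan \& Savin \cite{gs}.

Write $a_\alpha,a_\beta,a_\gamma$ for the values of $a$ at the roots $\alpha,\beta,\gamma$ of the cubic. The components of (C1), (C2), (C3) at $\alpha$ are
\begin{equation}\label{eq!split}
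\begin{aligned}
u_\alpha y_\alpha&=x_\beta x_\gamma+f_\alpha y_\beta y_\gamma,\\
-u_\alpha x_\alpha&=f_\beta x_\beta y_\gamma+f_\gamma x_\gamma y_\beta+by_\beta y_\gamma,\\
u_\beta u_\gamma&=f_\beta f_\gamma y_\alpha^2-bx_\alpha y_\alpha-f_\alpha x_\alpha^2 .
\end{aligned}
\end{equation}
We call them $(\mathrm C1)_\alpha$, $(\mathrm C2)_\alpha$, $(\mathrm C3)_\alpha$. Adding $x$ times (C1) to $y$ times (C2) gives
\[ p:=N(x)+\Tr(fxy^\sharp)+bN(y)=0. \]
Conversely, if $y$ is invertible, then (C1) and $p=0$ imply (C2). They also imply (C3), by multiplying $(\mathrm C1)_\beta$ by $(\mathrm C1)_\gamma$.

\begin{prop}\label{prop!C}
$\XC$ is Gorenstein of codimension 4 and factorial.
\end{prop}

\begin{proof}
Where $N(y)\ne0$ we eliminate $u$ by (C1) and $b$ by $p=0$. This identifies $\XC\cap(N(y)\neq0)$ with a principal open subset of $\Aa^{11}$.

Use either grading of \S\ref{sec!39569}, and project to all the coordinates except $u_0,u_1,x_0,x_1$. The fibre over $0$ has ideal
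\[ (x_0,x_1)^2+(u_0,u_1)^2+(u_0x_0,\ u_1x_1,\ u_0x_1+u_1x_0). \]
It is Gorenstein of length 6, with socle $u_0x_1$. Over $y=1$, $f=0$, $\xi=x_2=0$, the fibre is given by $x_1^2=u_2$ and $x_0^3=\tau x_1^3-b$, which in general is six points. So Lemma~\ref{lem!gor} applies.

The divisor $N(y)=0$ is therefore flat over the irreducible hypersurface $N(y)=0$ in the space of $\xi,\tau,y$. At a general point of that hypersurface the roots are distinct and $y_\alpha=0\ne y_\beta y_\gamma$. There \eqref{eq!split} eliminates $u_\beta,u_\gamma,f_\alpha,b$, so the fibre is $\Aa^6$. Hence $N(y)$ is a prime element, and Nagata's criterion applies.
\end{proof}

\subsection{Candidates \#39569 and \#39607}\label{sec!39569}
Give $\theta,f,b$ degrees $1,4,6$. Give $u,x,y$ degrees $9,7,5$ for \#39569 and $7,5,3$ for \#39607. Then $\xi,\tau,y_0,x_1,x_0,u_2,u_1,u_0$ are coordinates on
\[ \PP(2,3,5,6,7,7,8,9)\quad\text{or}\quad\PP(2,3,3,4,5,5,6,7). \]
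For $x_2$ and $b$ substitute general forms in $\xi,\tau,y_0,x_1$. For $y_1,y_2,f_0,f_1,f_2$ substitute general forms in $\xi,\tau$. Up to scalars, $(y_1,y_2)$ is $(\xi^2,\tau)$ in the first case and $(\xi,0)$ in the second. The adjunction numbers are $45$ and $33$, and the weights add up to $47$ and $35$.

\begin{prop}\label{prop!39569}
These pullbacks are quasismooth prime Fano 3-folds of index 2 realising \#39569 and \#39607.
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem!bertini}, dividing into cases by the zeros of $y$.

\textbf{Case 1:} $\xi=\tau=y_0=0$. Here $y=f=0$ and $x_2=0$, so (C1) and (C3) leave only $P_{u_2}$. The coefficients of $\theta^2$ in (C1) and (C2), and of $\theta,\theta^2$ in (C3), solve for $y_0,x_0,\tau,u_0$. The local coordinates are $u_1,x_1,\xi$, giving $\frac17(1,6,2)$ or $\frac15(1,4,2)$ respectively.

\textbf{Case 2:} $N(y)\ne0$. Equations (C1) and $p=0$ solve for $u$ and $b$. The coordinate $b$ is free, except when $\xi=\tau=x_1=0$ in \#39569. Then $p=x_0^3$, and the point is $P_{y_0}$. There $\partial p/\partial x_1=y_0^3\,\partial b/\partial x_1\ne0$, so we solve for $x_1$ instead. The local coordinates are $x_0,\tau,\xi$, giving $\frac15(2,3,2)$.

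In the remaining cases $(\xi,\tau)\ne(0,0)$. So $b$ is free, and the value of $f$ at any one root can be varied, using $f_0$ if $\xi\ne0$ and $f_1$ otherwise.

\textbf{Case 3:} $y$ vanishes at a simple root $\alpha$ and at no other root. Then $(\mathrm C1)_\alpha$ and $(\mathrm C2)_\alpha$ solve for $f_\alpha$ and $b$. The rest of (C1) solves for $u$ in the complementary quadratic factor of $E$.

\textbf{Case 4:} $y$ vanishes at a double root $\beta$. Then $(\xi,\tau)=(-3\beta^2,2\beta^3)$, and the simple root is $\alpha=-2\beta$. Locally $E=\sO\times\sO[\epsilon]/(\epsilon^2-d)$, and we write $a=(a_\alpha,\,a^++\epsilon a^-)$. At our point $d=y^+=0$. Each of $y^-$, $y_\alpha-y^+$ and $f^+$ is a power of $\beta$ times a nonzero linear form in the parameters, so we may assume $y^-y_\alpha f^+\ne0$. The part of (C1) in the quadratic factor is
\begin{align}
u^+y^++d\,u^-y^-&=x_\alpha x^++y_\alpha(f^+y^+-d\,f^-y^-),\label{eq!plus}\\
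u^+y^-+u^-y^+&=-x_\alpha x^-+y_\alpha(f^-y^+-f^+y^-).\label{eq!minus}
\end{align}
Now $(\mathrm C1)_\alpha$, \eqref{eq!minus} and the coefficient of $\epsilon$ in (C2) solve for $u_\alpha,u^+,b$. None of these occurs in the differential of \eqref{eq!plus}, so it suffices to show that this differential is nonzero. At the point, \eqref{eq!plus} says $x_\alpha x^+=0$. Its derivative in $x_0$ is $-(x_\alpha+x^+)$, which is nonzero unless $x_\alpha=x^+=0$. In that event its derivative in $y_0$ is $u^+-y_\alpha f^+$, which equals $-2y_\alpha f^+\neq0$ by \eqref{eq!minus}.

\textbf{Case 5:} $y\ne0$ vanishes at two simple roots $\beta,\gamma$. Then $y_2\ne0$, so we are in \#39569 with $\tau\ne0$. Also $y_1=\alpha y_2\ne0$, so $\xi\ne0$. Hence $x,y,f$ can all be varied arbitrarily. As $y_1/y_2$ is a root of the cubic, only finitely many ratios $\xi^3:\tau^2$ occur, so $f_\beta\ne0$ for general parameters. Then $(\mathrm C1)_\alpha$, $(\mathrm C1)_\beta$, $(\mathrm C2)_\gamma$, $(\mathrm C3)_\alpha$ solve for $u_\alpha,y_\gamma,x_\beta,f_\gamma$.

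\textbf{Case 6:} $y=0$. We are in \#39607 with $\xi=y_0=0$ and $\tau\ne0$. The roots are simple, and $x_2$ is nonzero and free. Since $x^\sharp=0$, we may assume $x_\beta=x_\gamma=0\ne x_\alpha$. Then $(\mathrm C1)_\beta$, $(\mathrm C1)_\gamma$, $(\mathrm C2)_\alpha$, $(\mathrm C3)_\alpha$ solve for $x_\gamma,x_\beta,u_\alpha,f_\alpha$.

Thus $Y$ is quasismooth. Apart from the coordinate points found in Cases 1 and 2, a nontrivial stabiliser is $\mu_2$ or $\mu_3$. At a $\mu_2$-point we may take $\xi=1$, and then $\tau=0$, $x=x_1\theta$ and $y=y_1\theta$ with $y_1\ne0$. At the root $\alpha=0$, equations \eqref{eq!split} give
\[ x_1^2+f_0y_1^2=0,\qquad (f_\beta+f_\gamma)x_1+by_1=0. \]
These are incompatible when the coefficient of $\xi^3$ in $b$ is general.

On the $\mu_3$-locus $y$ is invertible. Indeed, in \#39569 we have $y=y_2\theta^2$ with $\tau\neq0$. In \#39607 we have $y=y_0$, and $y_0=0$ would contradict (C1), since then $x^\sharp=-\tau x_2^2\theta\ne0$. So the locus is defined by $p=0$, which is a cubic in $x_1/\tau^2$ in the first case and a binary quintic in $\tau,y_0$, prime to $y_0$, in the second. Fixed loci are reduced, so we get three or five isolated points. Their weights add up to $2$ modulo 3, because $-K_Y\sim2A$, so they are of type $\frac13(1,2,2)$.

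This gives the baskets of Table~\ref{tab!data}. Primality follows from Propositions~\ref{prop!prime} and~\ref{prop!C}.
\end{proof}

\section{Tom format in index 2}\label{sec!T}

\subsection{The families}
Projection from a type I centre $\frac1r(a,r-a,2)$ leads to a Pfaffian 3-fold containing a plane $\PP(a,r-a,2)$. Let the ideal of the plane be $(y_1,\dots,y_4)$, with $\deg y_j=d_j$. The skew $5\times5$ matrix has entries of degree $b_j+b_l$, where $b_1\le\dots\le b_5$. It is in \emph{Tom$_i$ format} \cite{bkr} if the six entries outside the $i$th row and column lie in the ideal of the plane. Their Pfaffian has degree $e=\sum_{j\ne i}b_j$.

We use the following result of Campo \cite[Theorem 1.1 and Table 1]{campo}: \emph{for each candidate in Table~\ref{tab!tom}, the unprojection of a general Tom$_i$ matrix is a quasismooth Fano 3-fold of index 2 realising that candidate.} She obtains it from a Tom unprojection of index 1, with the same matrix weights, by replacing the square of a variable of weight 1 by a variable of weight 2.

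\begin{table}[ht]
\caption{The 31 Tom families. For \#39906 and \#39970 the centre is $\frac1r(1,r-1,2)$.}\label{tab!tom}
\small
\[\begin{array}{cccccc|cccccc}
\text{ID}&r&b_1\dots b_5&i&e&d_1,d_2,d_3;d_4&\text{ID}&r&b_1\dots b_5&i&e&d_1,d_2,d_3;d_4\\\hline
39557&11&23456&3&16&5,7,8;9&39961&7&01234&3&8&1,3,4;5\\
39576&9&12345&1&14&5,6,7;3&39968&11&01235&5&6&1,2,3;5\\
39578&7&12345&1&14&5,6,7;5&39969&7&01233&4&6&1,2,3;5\\
39605&13&12346&4&12&3,4,5;7&39970&5&01233&2&8&2,3,5;3\\
39660&17&02357&5&10&2,3,5;7&39991&7&11222&3&6&2,3,3;1\\
39675&9&12234&5&8&3,3,4;5&39993&3&11223&1&8&3,3,4;5\\
39676&7&12233&4&8&3,3,4;5&40360&7&01234&3&8&1,3,4;5\\
39678&5&12233&1&10&4,5,5;3&40370&7&01123&2&6&1,2,3;1\\
39890&11&23456&3&16&5,7,8;9&40371&5&01123&2&6&1,2,3;3\\
39898&9&12345&3&12&3,5,6;7&40399&7&01123&5&4&1,1,2;3\\
39906&7&01345&2&12&3,4,7;5&40400&5&01122&4&4&1,1,2;3\\
39912&11&12234&2&10&3,4,5;1&40407&3&01122&1&6&2,3,3;1\\
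39913&7&12234&2&10&3,4,5;5&40663&5&01122&4&4&1,1,2;3\\
39928&13&01345&5&8&1,3,4;5&40671&5&01112&2&4&1,1,2;1\\
39929&9&12233&4&8&3,4,5;1&40672&3&01112&2&4&1,1,2;3\\
39934&5&12233&1&10&4,5,5;3&&&&&&
\end{array}\]
\end{table}

In every line of the table, three of the four rows other than the $i$th meet pairwise in entries of degrees $d_1\le d_2\le d_3$. Every line also satisfies:
\begin{enumerate}
\item[(a)] $2d_1<e$, \ $2d_2\le e$ and $d_1+d_3\le e$;
\item[(b)] $d_2+\min(d_2,d_4)<e$ and $d_3+\min(d_3,d_4)\le e$;
\item[(c)] $d_1+d_4=e$ or $d_2+d_4\le e$.
\end{enumerate}

\subsection{Primality}

\begin{prop}\label{prop!tom}
The general member of each family in Table~\ref{tab!tom} is prime.
\end{prop}

\begin{proof}
Renumber the rows $0,\dots,4$, so that the $i$th row becomes row $0$ and the three rows just mentioned become $1,2,3$. For a general matrix $(m_{jl})$ we may change coordinates so that $(m_{23},m_{31},m_{12})=(y_1,y_2,y_3)=:y$. Write
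\[ x=(m_{01},m_{02},m_{03}),\qquad x_0=-m_{04},\qquad n=(m_{14},m_{24},m_{34})=Cy+y_4c. \]
Adding multiples of rows and columns $1,2,3$ to the last row and column makes $C=(c_{jl})$ symmetric. The coefficient $c_{jl}$ has degree $e-d_j-d_l$, and $c_j$ has degree $e-d_j-d_4$. The Pfaffians and the unprojection equations are
\begin{equation}\label{eq!tom}
\begin{gathered}
y\cdot n=0,\qquad x\cdot y=0,\qquad x_0y=x\times n,\\
sy_4=x_0^2+x\cdot\adj(C)x,\qquad sy=x_0(x\times c)+x\times C(x\times c).
\end{gathered}
\end{equation}
The second line is Cramer's rule on $x^\perp$, where the operator $v\mapsto x\times Cv$ has trace $0$ and determinant $x\cdot\adj(C)x$. With indeterminate coefficients, \eqref{eq!tom} defines Takagi's variety $\Sigma^{14}_{\Aa}$ \cite{t1}, which is Gorenstein of codimension 4 by the theory of unprojection \cite{pap}.

Define $\XT$ by \eqref{eq!tom} as follows. The coefficients of degree $0$ are fixed general constants, those of negative degree are zero, and the $M$ coefficients of positive degree are variables, as are $x,x_0,y,y_4,s$. Then $\XT$ is positively graded and $\widehat Y$ is a pullback of it. Since $\widehat Y$ has codimension 4, so does $\XT$, which is therefore Gorenstein of dimension $M+5$. By Proposition~\ref{prop!prime}, it suffices to prove that $\XT$ is factorial.

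\textbf{Claim 1:} the hypersurface $Z=(y\cdot n=0)$, in the space of $C,c,y,y_4$, is factorial.

By (a), $c_{11}$ is a variable, and we can eliminate it where $y_1\ne0$. So we need only show that
\[ g=c_{22}y_2^2+2c_{23}y_2y_3+c_{33}y_3^2+c_2y_2y_4+c_3y_3y_4 \]
is irreducible. By (b), $c_{33}$ or $c_3$ is nonzero, so $y_2\nmid g$. By (a), $c_{22}\ne0$, so $y_4\nmid g$. By (b) again, $c_{22}$ or $c_2$ is a variable. As $g$ is linear in that variable, with coefficient $y_2^2$ or $y_2y_4$, it is irreducible.

\textbf{Claim 2:} the locus $y=n=0$ has codimension at least 2 in $\XT$.

Where $y_4\ne0$, we have $c=0$ and $s$ is determined. By (c), the vector $c$ has a nonzero constant entry or two variable entries. So this part has dimension at most $M+3$. Where $y_4=0$, the right-hand sides in the second line of \eqref{eq!tom} vanish. By (a), the antidiagonal entries of $C$ are nonzero, so $\det C\neq0$. Hence $x_0^2+x\cdot\adj(C)x$ is irreducible. The other right-hand sides have degree at most 1 in $x_0$ and are not all zero. So this part also has dimension at most $M+3$.

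Where $(y,n)\neq0$, the four Pfaffians which are linear in $(x,x_0)$ have rank 2 over $Z$, and $s$ is determined. Thus this open subset of $\XT$ is a vector bundle over an open subset of $Z$. Since $\XT$ is Cohen--Macaulay, the two claims show that it is normal with trivial class group.
\end{proof}

\begin{rmk}
The introduction of the arXiv version of \cite{cdg} assigns Picard rank 2 to families \#40671 and \#40672. For the Tom families, this disagrees with Proposition~\ref{prop!tom}. Our result is consistent with \cite{t3}, where the class \#16227 of the double cover of \#40671 is realised by prime 3-folds in the format \eqref{eq!tom}.
\end{rmk}

\section{Candidates which do not exist}\label{sec!no}

\subsection{Divisors and rational curves}

\begin{lem}\label{lem!irred}
If $Y$ has Picard rank 1 and realises \#40367, \#40378 or \#41245, then every member of $|A|$ is reduced and irreducible.
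\end{lem}

\begin{proof}
Otherwise $A\equiv m\Theta$ for a Weil divisor $\Theta$ and some $m\ge2$. Let $l$ be the Gorenstein index. Then $l\Theta$ is Cartier and the singularities are isolated, so $l\Theta^3\in\ZZ$. But $lA^3$ is $10$, $46$ or $11$, which are cube-free.
\end{proof}

\begin{lem}\label{lem!curves}
Let $F$ be a general member of a family of rational curves covering a Fano 3-fold $Y$. Then $-K_Y\cdot F\ge2$. The inequality is strict if these curves lie in the members of a pencil of ample divisors without fixed components.
\end{lem}

\begin{proof}
Take a resolution $\mu\colon Y'\to Y$, which also resolves the pencil in the second case. Then $K_{Y'}=\mu^*K_Y+\sum a_iE_i$ with all $a_i>0$. The strict transform $F'$ is a free curve, so $-K_{Y'}\cdot F'\ge2$. In the second case $F'$ has degree zero on the mobile part of the pencil and positive degree on its total transform, so it meets some $E_i$.
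\end{proof}

\subsection{Index 2}

\begin{proof}[Proof of Theorem~\ref{thm!bound}]
All local indices are odd. So, by Sano's theorem on $\QQ$-smoothings of Fano 3-folds with ordinary terminal singularities \cite{sano}, $Y$ deforms to a Fano 3-fold with only quotient singularities and the same basket. By Kawamata--Viehweg vanishing, $A$ and its sections deform with $Y$, and being reduced and irreducible is an open condition. We may therefore assume that $Y$ is an orbifold. Write $\Omega^p$ for the reflexive differentials. Hodge theory and Akizuki--Nakano vanishing hold for them as on a manifold. Let $S=(s=0)$ be a general member of $|A|$. We compare two bounds for the kernel $V$ of
\[ s\colon H^1(\Omega^2)\to H^1(\Omega^2(A)). \]

\textbf{Claim 1:} $S$ is rational.

Let $S'$ be the minimal resolution of the normalisation of $S$. By adjunction, $K_{S'}+\Delta\equiv-A|_{S'}$ with $\Delta\ge0$. So if $S'$ is not rational, it is ruled over a curve $B$ of positive genus, with general fibre $F$. As $S$ moves these fibres cover $Y$, and Lemma~\ref{lem!curves} gives $A\cdot F>1$. Hence $\Delta\cdot F=2-A\cdot F<1$, and the subscheme $W$ defined by the multiplier ideal of $\Delta$ lies in finitely many fibres. The map $H^1(\sO_B)=H^1(\sO_{S'})\to H^1(\sO_W)$ is then zero. By Nadel vanishing it is injective, a contradiction.

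\textbf{Claim 2:} $\dim V\le1$.

By purity, the maps from $H^3(Y,\CC)$ to $H^3(S,\CC)$ and to $H^3(S',\CC)=0$ have the same kernel \cite[8.2.7]{del}. So the first map is zero, and by Poincar\'e duality $H^3(Y,\CC)\to H^3(Y\setminus S,\CC)$ is injective. Since $H^0(\Omega^3)=H^1(\Omega^3)=0$, we have $H^1(\Omega^2)=F^2H^3(Y,\CC)$. As in Griffiths' filtration by pole order, the restriction of this space to $Y\setminus S$ factors through
\[ \mathbb H=\mathbb H^3\big(\Omega^2(S)\xrightarrow{\,d\,}\Omega^3(2S)\big), \]
where the complex sits in degrees 2 and 3. Thus $H^1(\Omega^2)$ injects into $\mathbb H$. The sequence $H^0(\Omega^3(2S))\to\mathbb H\to H^1(\Omega^2(S))$ is exact and $\Omega^3(2S)\cong\sO_Y$, which proves the claim.

\textbf{Claim 3:} $H^0(\Omega^2(A))=0$.

We have $\Omega^2(A)=T_Y(-A)$ and $H^1(\sO_Y(-A))=0$. So a nonzero section lifts to a derivation $D$ of $R=R(Y,A)$ of degree $-1$, which is locally nilpotent. Suppose that $Dz=1$ for some $z\in R_1$. Then $R=(\ker D)[z]$. As $\Spec R$ has at worst an isolated singularity, it is smooth. So $R$ is a polynomial ring in four variables, contradicting $\omega_R=R(-2)$.

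Hence $D$ kills $R_1$. The orbits of $\exp(\lambda D)$ then give rational curves $F$ which cover $Y$ and lie in the members of any pencil in $|A|$. On an orbit, an element of $R_m$ is a polynomial in $\lambda$ of degree at most $m$, so $A\cdot F\le1$. This contradicts Lemma~\ref{lem!curves}.

\textbf{Claim 4:} $\chi:=\chi(\Omega^2(A))-\chi(\Omega^2)$ equals $h^0(A)-11+\sum_\sB(r-1)/2$.

Orbifold Riemann--Roch \cite{kaw}, applied to $T_Y(-A)$ and $T_Y(-2A)$, gives
\[ \chi=A^3-\tfrac34A\cdot c_2+\sum_\sB\frac1r\sum_{1\neq\varepsilon\in\mu_r}
\frac{(\varepsilon^a+\varepsilon^{-a}+\varepsilon^{-2})(\varepsilon-\varepsilon^2)}{(1-\varepsilon^a)(1-\varepsilon^{-a})(1-\varepsilon^2)} . \]
Averaging over $\varepsilon$ and $\varepsilon^{-1}$ turns the last fraction into
\[ \frac{3-|1-\varepsilon^a|^2-|1-\varepsilon|^2}{2\,|1-\varepsilon^a|^2}. \]
Let $0<b<r$ with $ab\equiv1\bmod r$. Then the point contributes $\frac1{2r}\big(\frac{r^2-1}4-(r-1)-b(r-b)\big)$. The claim follows on substituting the Riemann--Roch formulas for $\sO_Y$ and $\sO_Y(A)$ (cf.\ \cite{bs}), which read
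\[ A\cdot c_2=12-\sum_\sB\frac{r^2-1}{2r},\qquad A^3=h^0(A)-2+\sum_\sB\frac{b(r-b)}{2r}. \]

Now $\chi(\Omega^2)=b_2(Y)-h^1(\Omega^2)$. By Claim 3 and Akizuki--Nakano vanishing, $\chi(\Omega^2(A))=-h^1(\Omega^2(A))$. Therefore
\[ 1\ge\dim V\ge h^1(\Omega^2)-h^1(\Omega^2(A))=b_2(Y)+\chi\ge1+\chi . \]
So $\chi\le0$, and the theorem follows from Claim 4.
\end{proof}

\begin{cor}\label{cor!index2}
No Fano 3-fold of Picard rank 1 realises \#40367, \#40378 or \#41028.
\end{cor}

\begin{proof}
For the first two, Theorem~\ref{thm!bound} applies by Lemma~\ref{lem!irred}, but its left-hand side is $2+10$ or $2+1+9$. A 3-fold realising \#41028 is Gorenstein, so it has a smoothing \cite{nam}, which has the same Picard rank \cite{jr}. But a smooth del Pezzo 3-fold of degree 6 has Picard rank 2 or 3.
\end{proof}

\subsection{Index 3}

\begin{prop}\label{prop!41245}
No Fano 3-fold of Picard rank 1 realises \#41245.
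\end{prop}

\begin{proof}
Suppose that $Y$ does. The basket forces the non-Gorenstein points to be the quotient singularities $Q=\frac12(1,1,1)$ and $P=\frac15(1,4,3)$. Let $x,z,w$ be orbinates at $P$ of weights $1,3,4$. A function of weight 1 lies in the ideal $(x,z^2,zw^2,w^4)$. It therefore has order at least 4 for the auxiliary weights $4,2,1$ on $x,z,w$. Hence
\begin{equation}\label{eq!85}
\text{three functions of weight 1 have intersection number at least }\tfrac15\cdot\tfrac{4^3}{8}=\tfrac85\text{ at }P.
\end{equation}
By Lemma~\ref{lem!irred}, the map $\psi\colon Y\dashrightarrow\PP^2$ given by $|A|$ is dominant. Let $s_1,s_2,s_3$ be a general basis of $H^0(A)$. The ring $R'=R(Y,A)/(s_1,s_2)$ is Gorenstein with $\omega_{R'}=R'(-1)$. It defines a curve $C$ of degree $A\cdot C=\frac{11}{10}$ through $P$ and $Q$. The ring $R'$ is not a domain, since otherwise $s_3$ would cut $C$ properly and \eqref{eq!85} would give $\frac{11}{10}\ge\frac85$.

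\paragraph{The components of $C$.}
Let $\Gamma$ be a reduced component, with prime ideal $\mathfrak p\ne0$ in $R'$. By local duality, $H^2_{\mathfrak m}(R'/\mathfrak p)_n$ is dual to $\operatorname{Ann}(\mathfrak p)_{-n-1}$, so it vanishes for $n\ge-1$. The case $n=0$ gives $\Gamma\cong\PP^1$. The case $n=-1$ says that $\sO_Y(-A)|_\Gamma$ modulo torsion, which has negative degree, is $\sO_{\PP^1}(-1)$.

Let $v$ denote the order of vanishing along $\Gamma$ at $P$, with a uniformiser of $\Gamma$ having order 1. Let $m_P\in\frac15\ZZ$ be the least order of a function of weight $-1$, with $m_P=0$ if $P\notin\Gamma$. Define $m_Q\in\frac12\ZZ$ in the same way. Then
\begin{equation}\label{eq!deg}
A\cdot\Gamma+m_P+m_Q=1.
\end{equation}
A function of weight $n$ which is nonzero on $\Gamma$ has order $\equiv-nm_P$ modulo $\ZZ$. So if $m_P=j/5$ with $j=1$ or $2$, the orders of $x,z,w$ are at least $\frac{4j}5,\frac{2j}5,\frac j5$, with one possible exception: $v(x)=\frac35$ when $j=2$. If $j=2$ this exception must occur, since otherwise every invariant function vanishing at $P$ would have order at least 2. If $j=1$, then $v(w)=\frac15$.

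\paragraph{The base curve.}
A component $F$ of $C$ which is not a base curve of $|A|$ lies in a general fibre of $\psi$, and there is at least one such component. By Lemma~\ref{lem!curves} and \eqref{eq!deg}, $F$ misses $Q$ and has degree $\frac45$ or $1$. A component $B$ through $Q$ is therefore a base curve, of degree at most $\frac3{10}$. By \eqref{eq!deg}, the pair $(A\cdot B,m_P)$ is $(\frac3{10},\frac15)$ or $(\frac1{10},\frac25)$.

If $A\cdot F=1$, then $C=F+B$ with $P\notin F$ and $A\cdot B=\frac1{10}$. The intersection number of $x,s_1,s_2$ at $P$ is then $v(x)=\frac35$, contradicting \eqref{eq!85}. So $A\cdot F=\frac45$, and $m_P=\frac15$ on $F$. The section $s_3|_F$ is nonzero, so it has order exactly $\frac45$ at $P$. Hence the point $\psi(F)$ is computed from the terms in $x,z^2,zw^2,w^4$ of the sections of $A$. The last three monomials satisfy a quadratic relation, while $\psi(F)$ is a general point of $\PP^2$. So the monomial $x$ occurs in some section.

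That section does not vanish on a curve with $m_P=\frac25$, because there $v(x)=\frac35$ and its other terms have higher order. We conclude that $A\cdot B=\frac3{10}$ and $C=F+B$. Thus $B$ is the only base curve, and $v(w)=\frac15$ on $B$.

\paragraph{The Kawamata blowup.}
Let $\sigma\colon Y'\to Y$ be the blowup of $P$ with weights $\frac15(2,1,3)$ on $x,z,w$. Its exceptional divisor $E$ has $E^3=\frac{25}6$. We denote strict transforms by primes. For general $S\in|A|$, the surface $S'$ has class $L=\sigma^*A-\frac25E$, and
\[ L^3=\tfrac{11}{10}-\tfrac4{15}=\tfrac56,\qquad L^2\cdot E=\tfrac23 . \]
Pulling back $w$ gives $\frac35E\cdot B'\le v(w)=\frac15$, so $L\cdot B'\ge\frac3{10}-\frac2{15}=\frac16$. Since $L|_E$ is ample and $B$ is the only base curve, $L$ is nef.

The only monomials of order $\frac25$ along $E$ are $x$ and $z^2$, whereas $h^0(A)=3$. So some $D\in|A|$ has $D'\equiv L-jE$ with $j\ge1$ an integer. From $0\le L^2\cdot D'=\frac56-\frac23j$ we get $L^2\cdot D'=\frac16$. The effective cycle $S'\cdot D'$ has $L$-degree $\frac16$ and contains $B'$, so $L$ has degree zero on all its other components. But $|A|$ cuts out a pencil on $D$, so one of these components moves on $D'$. This is impossible, because $L|_{D'}$ is nef and big.
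\end{proof}

\section{Proof of the classification}\label{sec!proof}

\begin{proof}[Proof of Theorem~\ref{thm!main}]
For $q\ge4$ there are 13 candidates. Ten have prime constructions in \cite[\S5.4]{cd}, and the other three are excluded in \cite{pro}.

For $q=3$ there are 11 candidates. Eight have prime constructions in \cite[\S5.4]{cd}, and one is excluded in \cite{pro}. The remaining two are settled by Propositions~\ref{prop!41058} and~\ref{prop!41245}.

For $q=2$, the 37 candidates are the 31 of Table~\ref{tab!tom}, the five of index 2 in Table~\ref{tab!data}, and \#40933; see \cite[\S1]{campo}. Propositions~\ref{prop!tom} and~\ref{prop!39569} give prime examples for 33 of them, and Corollary~\ref{cor!index2} excludes three. The last one, \#40933, has $A^3=\frac{10}3$ and $\sB=\{\frac13(1,2,2)\}$. Prokhorov \& Reid \cite{pr} construct it with Picard rank 1. It is prime, since a nonzero torsion class $T$ would have $\chi(\sO_Y(T))=0$ by vanishing, whereas Riemann--Roch gives $\chi(\sO_Y(T))\ge1-\frac29$.

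Altogether $10+9+34=53$ candidates are realised by prime Fano 3-folds, and $3+2+3=8$ are excluded.
\end{proof}

\end{document}
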